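\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Complex plane curves with cusp density $3/10$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $d$ divisible by $30$, we construct an irreducible complex
algebraic plane curve of degree $d$ with exactly $3d^2/10-d/2$ ordinary
cusps and no other singularities. This raises the lower bound in the
classical asymptotic problem for cusps from $2567/8640$ to $3/10$; the best
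known upper bound is $0.3091\ldots$. The curves are the pullbacks of a
single five-cuspidal quintic under symmetric squares of rational functions
built from isogenies of elliptic curves.
\end{abstract}

\tableofcontents

\section{Introduction}

An irreducible plane curve of degree $d$ can have any number of nodes that
the genus formula allows. The corresponding question for cusps goes back to
the nineteenth century and is open even to leading order; see
\cite{GS} for a survey. Let $\kappa(d)$ be the largest number of ordinary
cusps on a reduced complex plane curve of degree $d$ with only nodes and
cusps. A cusp imposes two conditions, so counting parameters suggests that
$\kappa(d)$ should be about $d^2/4$.

This guess is too small. Hirano \cite{Hirano} showed that
$\limsup\kappa(d)/d^2\ge 9/32$ by pulling curves back under the maps
$(x:y:z)\mapsto(x^e:y^e:z^e)$, with the coordinate lines placed so that each
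pullback creates new cusps. Refining the method, Kulikov \cite{Kulikov}
obtained $283/960$, and Calabri, Paccagnan and Stagnaro \cite{CPS} obtained
$2567/8640=0.2971\ldots$, which is the best bound we know of in the
literature. In the other direction, the Bogomolov--Miyaoka--Yau inequality
gives the upper bound $5/16$ \cite{Hirzebruch}, and Langer
\cite[\S11.2]{Langer} lowered this to $(125+\sqrt{73})/432=0.3091\ldots$.

Our main result (Theorem \ref{thm:main} below) gives curves of every degree
$d$ divisible by $30$ with $3d^2/10-d/2$ cusps. Together with Langer's
bound, it shows that
\begin{equation}
\frac{3}{10}\le\liminf_{d\to\infty}\frac{\kappa(d)}{d^2}
\le\limsup_{d\to\infty}\frac{\kappa(d)}{d^2}\le\frac{125+\sqrt{73}}{432}.
\end{equation}

As in the earlier constructions, new cusps appear when a cover branches to
order 2 along a flex tangent or to order 3 along an ordinary tangent. The
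covers, however, are different. Since $\P^2$ is the quotient of
$\P^1\times\P^1$ by the reflection exchanging the factors, every rational
function $f$ induces an endomorphism $\Sym^2f$ of $\P^2$. Such maps were
studied in dynamics by Ueda \cite{Ueda}, and when $f$ is a Latt\`es map they
come from crystallographic reflection groups \cite{KTY,Rong}. The branch
locus of $\Sym^2f$ consists of a conic and one tangent line for each
critical value of $f$. This provides two more sources of cusps: triple
contact with the conic, and passage through a point where a line of order 2
meets a line of order 3.

The real work is to find a curve that exploits all four sources at once. We
use a five-cuspidal quintic that osculates the conic, has three of the
branch lines as flex tangents and the fourth as an ordinary tangent, and
passes through two of the points where these lines meet. There are exactly
as many conditions as parameters, so the existence of a nondegenerate
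solution cannot be taken for granted. We parametrize a family of
five-cuspidal quintics by Gram matrices, after which the conditions can be
solved explicitly over a quadratic extension of $\Q(\sqrt2)$. The required
incidences are proved in characteristic 0, and the absence of any further
incidences is checked modulo $79$. Enough data are given to repeat both
calculations by hand.

We do not determine the asymptotic value of $\kappa(d)/d^2$, and we have no
reason to think that $3/10$ is optimal. The count in Section 2 adapts to
any starting curve, so a better configuration would immediately give a
better constant.

Section 2 describes the configuration we need and deduces the main theorem
from its existence. Section 3 constructs the quintic, with Subsections 3.1
and 3.2 treating the general family and Subsection 3.3 the special member.
Section 4 contains the calculation modulo $79$ and finishes the proof.

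{\bf Notation}. Curves are complex unless otherwise stated. A {\em cusp} is
always an ordinary cusp, with local equation $u^2=v^3$. Two curves meet {\em
transversally} at a point if their intersection multiplicity there is 1; in
particular, both are then smooth at that point. For polynomials, $P\sim P'$
means that $P$ is a nonzero constant multiple of $P'$.

\section{Pullbacks by symmetric squares}

\subsection{Admissible quintics}

We identify $\Sym^2\P^1$ with $\P^2$ by means of the quotient map
\begin{equation}\label{eq:pi}
\pi:\P^1\times\P^1\to\P^2,\qquad
\pi(t,t')=\bigl(tt':(1+t)(1+t'):1\bigr).
\end{equation}
This is a double cover branched along the conic $\Delta=\{\pi(t,t)\}$, and
it takes $\{s\}\times\P^1$ isomorphically to the tangent line $L_s$ of
$\Delta$ at $\pi(s,s)$. A rational function $f$ of degree $m$ induces a
finite morphism $\Phi_f:\P^2\to\P^2$ with
$\Phi_f\circ\pi=\pi\circ(f\times f)$. The pullback of a general $L_s$ is a
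sum of $m$ lines, so $\Phi_f^*\sO(1)\cong\sO(m)$.

Let $Q\subset\P^2$ be a quintic with five cusps and no other singularities.
Let $c_1,c_2,c_3,b,p$ be distinct points of $\P^1$, and put
$B=\{c_1,c_2,c_3,b\}$. We call $Q$ {\em admissible} for these points if the
following hold.
\begin{itemize}
\item[(a)] $Q$ is smooth at $\pi(p,p)$ and meets $\Delta$ there with
  multiplicity 3. It meets $\Delta$ transversally elsewhere, and contains
  no point $\pi(s,s)$ with $s\in B$.
\item[(b)] Each $L_{c_i}$ meets $Q$ with multiplicity 3 at one smooth point
  of $Q$, and transversally elsewhere.
\item[(c)] $L_b$ meets $Q$ with multiplicity 2 at one smooth point of $Q$,
  and transversally elsewhere.
\item[(d)] Of the six points where two of these four lines meet, $Q$
  contains exactly $\pi(c_1,b)$ and $\pi(c_2,b)$. At each of these two
  points it meets both lines transversally.
\end{itemize}

The following is proved in Sections 3 and 4.

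\begin{thm}\label{thm:admissible}
  There exists an admissible quintic.
\end{thm}

\subsection{Counting cusps}

\begin{prop}\label{prop:count}
  Let $Q$ be admissible, and let $f$ be a rational function of degree $m$
  with all critical values in $B$. Suppose that $f$ has $r_i$ critical
  points over $c_i$, all of ramification index 2, and $r$ critical points
  over $b$, all of ramification index 3. Then $\Phi_f^*Q$ is an irreducible
  curve of degree $5m$ with
  \begin{equation}\label{eq:count}
  5m^2+\binom m2+m(r_1+r_2+r_3+r)+(r_1+r_2)r
  \end{equation}
  cusps and no other singularities.
\end{prop}

\begin{proof}
  We first find the singularities of $Z:=\pi^*Q$. By (a), no cusp of $Q$
  lies on $\Delta$, so $Z$ has ten cusps off the diagonal. It is smooth
  over the transversal intersections of $Q$ with $\Delta$. Near $\pi(p,p)$
  there are coordinates in which $\Delta$ is $y=0$ and $Q$ is $y=x^3$, so
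  $Z$ has an eleventh cusp at $(p,p)$. By (b) and (c), none of these eleven
  points has a coordinate in $B$.

  Now let $\pi(z,z')$ be a point of $\Phi_f^*Q$, and put $s=f(z)$ and
  $s'=f(z')$. If $z=z'$, then $s\notin B$ by (a). Thus $f$ is a local
  isomorphism at $z$, and so is $\Phi_f$ at $\pi(z,z)$. Since $Q$ is smooth
  along $\Delta$, the pullback is smooth at such a point.

  Suppose then that $z\ne z'$, so that $\pi$ is a local isomorphism at
  $(z,z')$. In suitable local coordinates, the germ of $\Phi_f^*Q$ is
  obtained from the germ of $Z$ at $(s,s')$ by substituting
  $(u,v)=(U^e,V^{e'})$, where $e$ and $e'$ are the ramification indices at
  $z$ and $z'$. Up to exchanging $z$ and $z'$, there are three cases.

  If $s,s'\notin B$, then $e=e'=1$, and we simply get copies of the
  singularities of $Z$. The ten cusps off the diagonal give $5m^2$
  unordered pairs $\{z,z'\}$, and the cusp at $(p,p)$ gives $\binom m2$.

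  If $s\in B$ and $s'\notin B$, then $e'=1$ and $Z$ is smooth at $(s,s')$.
  Where $Q$ meets $L_s$ transversally, $Z$ is a graph $v=\varphi(u)$, and
  the pullback is smooth. By (b), (c) and (d), there is exactly one other
  point of $Q\cap L_s$, and it has $s'\notin B$. There $Z$ has the form
  $u=v^k\cdot(\text{unit})$, with $k=3$ if $s=c_i$ and $k=2$ if $s=b$. The
  pullback $U^e=V^k\cdot(\text{unit})$ is smooth if $e=1$ and a cusp
  otherwise. There are $m$ choices of $z'$, so this case contributes
  $m(r_1+r_2+r_3+r)$ cusps.

  If $s,s'\in B$, then by (a) and (d) we may take $s\in\{c_1,c_2\}$ and
  $s'=b$, and $Z$ has the form $u=v\cdot(\text{unit})$. The pullback is a
  cusp if $(e,e')=(2,3)$ and is smooth otherwise. This contributes
  $(r_1+r_2)r$ cusps.

  The divisor $\Phi_f^*Q$ thus has isolated singularities, so is reduced.
  Every singularity has a single branch, so the curve is irreducible.
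\end{proof}

\subsection{The main theorem}

To make \eqref{eq:count} large, we want functions of high degree with all
of their ramification of the prescribed kind. Isogenies supply these.

\begin{lem}\label{lem:functions}
  For every $n\ge1$ there is a rational function as in Proposition
  \ref{prop:count} with
  \begin{equation}
  m=6n,\qquad r_1=r_2=3n,\qquad r_3=2n-2,\qquad r=2n.
  \end{equation}
\end{lem}

\begin{proof}
  The function $z^3+z^{-3}$ has three points of index 2 over each of
  $\pm2$, two points of index 3 over $\infty$, and no other critical
  points. Let $g$ be its composition with the M\"obius transformation
  taking $(2,-2,\infty)$ to $(c_1,c_2,b)$. Choose four of the six points of
  $g^{-1}(c_3)$, and let $E\to\P^1$ be the double cover branched at them.
  Taking a ramification point as the origin makes $E$ an elliptic curve
  with $E/{\pm1}=\P^1$.

  An isogeny $\psi:E'\to E$ of degree $n$ descends to a rational function
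  $h:E'/{\pm1}\to E/{\pm1}$ of degree $n$. Since $\psi$ is unramified, $h$
  has index 2 at the image of $P\in E'$ if $2P\ne0$ and $2\psi(P)=0$, and
  has index 1 otherwise. So all critical points of $h$ are simple and lie
  over the four chosen points, and there are $2n-2$ of them by
  Riemann--Hurwitz. Take $f=g\circ h$.
\end{proof}

\begin{thm}\label{thm:main}
  For every positive multiple $d$ of $30$, there is an irreducible complex
  plane curve of degree $d$ with exactly $3d^2/10-d/2$ cusps and no other
  singularities.
\end{thm}

\begin{proof}
  Apply Proposition \ref{prop:count} to the quintic of Theorem
  \ref{thm:admissible} and the function of Lemma \ref{lem:functions}. The
  degree is $d=30n$, and the number of cusps is
  \begin{equation}
  180n^2+(18n^2-3n)+6n(10n-2)+12n^2=270n^2-15n=\frac{3d^2}{10}-\frac d2.
  \qedhere
  \end{equation}
\end{proof}

\begin{cor}
  For all $d$, one has $\kappa(d)\ge 3d^2/10-O(d)$.
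\end{cor}

\begin{proof}
  Add at most 29 general lines to a curve from the theorem.
\end{proof}

\section{Five-cuspidal quintics}

Quintics with five cusps go back to Del Pezzo \cite{DelPezzo}. It is
classical that the dual of such a quintic is again one, and that a quadratic
transformation based at three of the cusps turns it into a bicuspidal
quartic. We work backwards from the quartic, because the conic we are
looking for then becomes a line. In Subsections 3.1 and 3.2, the ground
field may be either $\C$ or $\bar\F_{79}$, except in Lemma \ref{lem:dual}.

\subsection{Bicuspidal quartics}

Fix distinct scalars $a_1,a_2,a_3$. For $x=(x_1,x_2,x_3)$, put
\begin{equation}
\sigma(x)=\sum_ix_i,\qquad M(x)=\sum_ia_ix_i,\qquad W(x)=\sum_ia_i^2x_i;
\end{equation}
these are independent linear forms. Define a symmetric bilinear form and a
quartic form by
\begin{align}
\langle x,x'\rangle&=4\sum_ia_ix_ix_i'
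  -\tfrac32\bigl(\sigma(x)M(x')+M(x)\sigma(x')\bigr),\\
F(x)&=\langle x,x\rangle^2-\sigma(x)^3W(x),
\end{align}
and let $\Gamma$ be the curve $F=0$. Multiplying the $a_i$ by a common
nonzero factor does not change $\Gamma$.

We call a point {\em affine} if $\sigma\ne0$, always normalize such a point
so that $\sigma(x)=1$, and then write $w(x)=\langle x,x\rangle$. An affine
point lies on $\Gamma$ iff $W(x)=w(x)^2$. We say that two distinct affine
points $x,x'$ of $\Gamma$ are {\em linked} if
\begin{equation}
\langle x,x'\rangle=-\tfrac32\bigl(w(x)+w(x')\bigr).
\end{equation}
For example, the coordinate points $e_1,e_2,e_3$ lie on $\Gamma$, have
$w(e_i)=a_i$, and are pairwise linked.

\begin{lem}\label{lem:linked}
  Let $x,x'$ be linked, with $w=w(x)$ and $w'=w(x')$. Then
  \begin{equation}
  F(sx+tx')=-st\bigl((3w+w')s-(w+3w')t\bigr)^2.
  \end{equation}
\end{lem}

\begin{proof}
  The left side is $(ws^2-3(w+w')st+w't^2)^2-(s+t)^3(w^2s+w'^2t)$, and the
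  claim follows on expanding.
\end{proof}

Thus the line through two linked points meets $\Gamma$ at least doubly at
\begin{equation}\label{eq:contact}
(w+3w')x+(3w+w')x',
\end{equation}
which is affine if $w+w'\ne0$. If $w'=-3w\ne0$, the line meets $\Gamma$ with
multiplicity 3 at $x$.

\begin{lem}\label{lem:bicuspidal}
  Write $\langle x,x\rangle=N(\sigma,M,W)$. Suppose that the coefficient of
  $M^2$ in $N$ is nonzero, and that the discriminant of $N(1,M,w^2)-w$ with
  respect to $M$ is a squarefree polynomial $D(w)$ of degree 4. Then
  $\Gamma$ has two cusps on the line $\sigma=0$ and no other singularities.
\end{lem}

\begin{proof}
  The affine part of $\Gamma$ is isomorphic to the curve $N(1,M,w^2)=w$.
  Completing the square identifies this with the smooth curve $y^2=D(w)$.
  The leading coefficient of $D$ is the discriminant of $N(0,M,W)$, so the
  conic $N=0$ meets $\sigma=0$ transversally at two points. At both we have
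  $W\ne0$, since the coefficient of $M^2$ is nonzero. Setting $W=1$, we may
  use $N$ and $\sigma$ as local coordinates there, and $F=N^2-\sigma^3$.
\end{proof}

We call $(a_1,a_2,a_3)$ {\em nondegenerate} if it satisfies the hypotheses
of Lemma \ref{lem:bicuspidal}, and $a_i+a_j\ne0$ and $3a_i+a_j\ne0$ for all
$i\ne j$.

\subsection{The quintic and its dual}

Fix nonzero scalars $\lambda_1,\lambda_2,\lambda_3$, and let $C$ be the
image of $\Gamma$ under the quadratic transformation
\begin{equation}
T(x)=\Bigl(\frac1{\lambda_1x_1}:\frac1{\lambda_2x_2}:\frac1{\lambda_3x_3}\Bigr).
\end{equation}
Let $C_i$ be the coordinate point to which $T$ contracts the line $x_i=0$.

\begin{lem}\label{lem:quintic}
  If $(a_1,a_2,a_3)$ is nondegenerate, then $C$ is an irreducible quintic
  with five cusps, three of which are $C_1,C_2,C_3$, and with no other
  singularities.
\end{lem}

\begin{proof}
  The quartic $\Gamma$ is irreducible, since its singularities are
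  unibranch. It is smooth at the three base points of $T$, so $C$ has degree
  $8-3=5$. By Lemma \ref{lem:linked}, the line $x_i=0$ meets $\Gamma$
  transversally at $e_j$ and $e_k$, and is simply tangent to it at a third
  affine point $\gamma_i$. After the base points are blown up, this line
  becomes a $(-1)$-curve that meets the strict transform of $\Gamma$ only at
  $\gamma_i$, with multiplicity 2. Contracting it produces a cusp. The two
  cusps of $\Gamma$ lie off the coordinate triangle, so are unaffected.
\end{proof}

Let $Q$ be the dual curve of $C$, and write $(\xi:\eta:\zeta)$ for the
coordinates on the dual plane. By Euler's relation and the chain rule, the
tangent line to $C$ at $T(x)$ is
\begin{equation}\label{eq:gauss}
G(x)=\bigl(\lambda_1x_1^2\,\partial_1F:\lambda_2x_2^2\,\partial_2F:
\lambda_3x_3^2\,\partial_3F\bigr),
\end{equation}
where, at an affine point of $\Gamma$,
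\begin{equation}
\partial_iF=2w(8a_ix_i-3M-3a_i)-3w^2-a_i^2.
\end{equation}
Also, $T$ takes the line joining $e_1$ to a point $x$ with $x_2x_3\ne0$ to
the line through $C_1$ with coordinates
\begin{equation}\label{eq:pencil}
(0:\lambda_2x_2:-\lambda_3x_3),
\end{equation}
and similarly for $e_2$ and $e_3$.

We will use the following standard facts about duality over $\C$. If a
branch centered at $P$ has multiplicity $\alpha$ and meets its tangent line
with multiplicity $\beta$, then the dual branch has multiplicity
$\beta-\alpha$ and meets the line dual to $P$ with multiplicity $\beta$. If
a smooth branch meets a smooth conic with multiplicity at least 3, then the
dual branch is smooth and meets the dual conic with multiplicity at least 3.
(For the latter, note that when $\varphi''(0)\ne0$, the 2-jet of $\varphi$
determines the 2-jet of its Legendre transform.)

\begin{lem}\label{lem:dual}
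  Over $\C$, if $(a_1,a_2,a_3)$ is nondegenerate, then $Q$ is a quintic with
  five cusps and no other singularities.
\end{lem}

\begin{proof}
  By Pl\"ucker's formulas, $Q$ has degree $20-3\cdot5=5$, and the flexes of
  $C$ have total weight $45-8\cdot5=5$. A flex of weight $j$ gives a branch
  of $Q$ of multiplicity $j+1$, and hence of $\delta$-invariant at least
  $j(j+1)/2$. But $Q$ has geometric genus 1, so its total
  $\delta$-invariant is 5. Thus there are five flexes of weight 1, each
  giving a unibranch point with $\delta=1$, and $Q$ has no other
  singularities.
\end{proof}

\subsection{A special member}

From now on, put $\rho=\sqrt2$ and $\mu=3+4\rho$, so that $\mu^2=6\mu+23$.
Define the $a_i$ by
\begin{equation}\label{eq:a}
a_1+a_2=\frac{9-\mu}3,\qquad a_1a_2=8-\mu,\qquad a_3=7.
\end{equation}
Consider the vectors
\begin{equation}
x^b=\Bigl(\frac3{a_1},\frac3{a_2},\frac{\mu+2}7\Bigr),\qquad
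v=\bigl(6\rho-(4+5\rho)a_1,\ 6\rho-(4+5\rho)a_2,\ 3\bigr),
\end{equation}
and let $x^p=v/\sigma(v)$.

\begin{prop}\label{prop:incidences}
  The points $x^b$ and $x^p$ are affine points of $\Gamma$, with
  $w(x^b)=\mu$ and $w(x^p)=-\mu/3$. The point $x^b$ is linked to each of
  $e_1$, $e_2$ and $x^p$.
\end{prop}

\begin{proof}
  Using $(\mu-8)(\mu+2)=7$, we find that $\sigma(x^b)=1$, $M(x^b)=\mu+8$
  and $W(x^b)=6\mu+23=\mu^2$. It follows that for every vector $x$,
  \begin{equation}\label{eq:pairb}
  \langle x^b,x\rangle=4(\mu-1)x_3-\tfrac32\bigl(M(x)+\mu\sigma(x)\bigr).
  \end{equation}
  Since $(\mu-1)(\mu+2)=7(\mu+3)$, taking $x=x^b$ gives $w(x^b)=\mu$, so
  $x^b\in\Gamma$. Taking $x=e_1$ and $x=e_2$ gives the first two links.

  From \eqref{eq:a} we have
  \begin{equation}
  a_1+a_2=2-\tfrac43\rho,\qquad
  a_1^2+a_2^2=-\tfrac{22}9+\tfrac83\rho,\qquad
  a_1^3+a_2^3=-\tfrac{98}3+\tfrac{628}{27}\rho,
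  \end{equation}
  and hence
  \begin{align}
  \sigma(v)&=\frac{25+22\rho}3,& M(v)&=\frac{-107+122\rho}9,\notag\\
  W(v)&=\frac{2081+1502\rho}{27},&
  \sum_ia_iv_i^2&=-\frac{1375+1896\rho}{27}.
  \end{align}
  Thus $W(v)=\mu^2\sigma(v)/9$ and
  \begin{equation}
  \langle v,v\rangle=-\frac{13579+9672\rho}{27}=-\frac\mu3\,\sigma(v)^2,
  \end{equation}
  which says that $x^p\in\Gamma$ and $w(x^p)=-\mu/3$. Finally,
  \eqref{eq:pairb} gives
  $\langle x^b,v\rangle=-(251+166\rho)/3=-\mu\sigma(v)$. So
  $\langle x^b,x^p\rangle=-\mu=-\frac32(\mu-\mu/3)$, which is the third
  link.
\end{proof}

We take $(\lambda_1,\lambda_2,\lambda_3)$ to be the cross product
$x^b\times x^p$; we will see below that its entries are nonzero. The line
$\Lambda$ through $x^b$ and $x^p$ is then $\sum_i\lambda_ix_i=0$. By Lemma
\ref{lem:linked}, it meets $\Gamma$ with multiplicity 3 at $x^p$.

Parametrize $\Lambda$ by
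$(\lambda_1x_1:\lambda_2x_2:\lambda_3x_3)=(t:-1-t:1)$. Its image under $T$
is the smooth conic $K$ with parametrization
\begin{equation}
K(t)=\Bigl(\frac1t:\frac{-1}{1+t}:1\Bigr).
\end{equation}
The line joining $K(t)$ and $K(t')$ has coordinates $\pi(t,t')$, with $\pi$
as in \eqref{eq:pi}. So if we identify the plane containing $Q$ with the
plane of Section 2, then $\Delta$ is the dual of $K$, and $L_t$ is the line
dual to $K(t)$. Put
\begin{equation}
c_1=0,\qquad c_2=-1,\qquad c_3=\infty,
\end{equation}
so that $K(c_i)=C_i$, and let $b$ and $p$ be the parameters of $x^b$ and
$x^p$ on $\Lambda$. We will show that $Q$ is admissible for these points.

\section{Reduction modulo 79}

\subsection{Nondegeneracy}

Fix a place of $\bar\Q$ over $79$ at which $\rho\equiv-9$. Then
$\mu\equiv46$, and $a_1,a_2$ reduce to the roots of $a^2-14a+41$, so we may
order them so that $(a_1,a_2,a_3)\equiv(25,-11,7)$. To simplify the
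arithmetic, we divide the $a_i$ by the unit $\mu$, whose inverse is
congruent to $-12$. This rescales $w$, $M$ and $W$, but changes neither
$\Gamma$ nor the relation of being linked. We then have
\begin{align}
(a_1,a_2,a_3)&\equiv(16,-26,-5),&
(\lambda_1,\lambda_2,\lambda_3)&\equiv(11,32,-17),\notag\\
x^b&\equiv(-22,-29,-27),& x^p&\equiv(27,22,31),\label{eq:reductions}\\
b&\equiv-26,& p&\equiv-22,\notag
\end{align}
and $w(x^b)=1$. In particular, the $\lambda_i$ are nonzero, the points $x^b$
and $x^p$ lie off the coordinate triangle, and $c_1,c_2,c_3,b,p$ are
distinct.

\begin{lem}\label{lem:nondeg}
  The triple $(a_1,a_2,a_3)$ is nondegenerate, both modulo $79$ and in
  characteristic 0.
\end{lem}

\begin{proof}
  Nondegeneracy is the nonvanishing of certain integral quantities, so it
  is enough to work modulo $79$. The conditions on $a_i+a_j$ and $3a_i+a_j$
  are immediate. Solving for $x$ on the plane $\sigma=1$ gives
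  \begin{equation}
  x=(-6W-28M+10,\ -6W-13M+6,\ 12W+41M-15),
  \end{equation}
  and hence
  \begin{equation}
  N(1,M,W)=7M^2+(57W+4)M+25W^2+56W+52.
  \end{equation}
  It follows that $D(w)=21(w^4+11w^2-25w+33)$, and the monic factor has
  discriminant $1$.
\end{proof}

\subsection{The equation of the dual}

Scale the equation of $Q$ to be integral with nonzero reduction at our
place, and call the reduction $\bar Q$.

\begin{prop}\label{prop:equation}
  Up to a scalar,
  \begin{align}
  \bar Q(\xi,\eta,1)={}&-13\eta^5-(23\xi+25)\eta^4
    -(37\xi^2+10\xi+20)\eta^3\notag\\
  &-(19\xi^3+34\xi^2+16\xi-3)\eta^2
    -(7\xi^4-3\xi^3+9\xi^2+14\xi+11)\eta\notag\\
  &+8\xi^5+25\xi^4-24\xi^3-10\xi^2-30\xi+1.\label{eq:Qbar}
  \end{align}
\end{prop}

\begin{proof}
  In characteristic 0, the form $Q(G(x))$ is divisible by $F$, and by
  Gauss's lemma the same holds after reduction. For the rest of the proof,
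  all curves are taken modulo $79$. Thus $\bar Q$ vanishes on $G(\Gamma)$.
  By \eqref{eq:gauss}, this image contains the following six points, which
  do not lie on a conic.
  \begin{center}
  \begin{tabular}{|c|c|c|}
    \hline
    $x\in\Gamma$ & $w(x)$ & $G(x)$\\
    \hline
    $(31,-3,-27)$   & $16$  & $(-32:-25:1)$\\
    $(-19,-5,25)$   & $-26$ & $(37:18:1)$\\
    $(33,-26,-6)$   & $26$  & $(17:-28:1)$\\
    $(-15,-38,-25)$ & $-5$  & $(13:-5:1)$\\
    $(37,-27,-9)$   & $1$   & $(20:19:1)$\\
    $(6,-9,4)$      & $-23$ & $(1:9:1)$\\
    \hline
  \end{tabular}
  \end{center}
  By Lemmas \ref{lem:quintic} and \ref{lem:nondeg}, $C$ is still a
  five-cuspidal quintic. So on its normalization, $G$ is given by a base
  point free linear system of degree $20-3\cdot5=5$. The image is not
  contained in a line and 5 is prime, so $G$ is birational onto a quintic,
  whose equation must be $\bar Q$.

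  We next find the zeros of $\bar Q$ on the coordinate lines. These
  correspond to the tangent lines of $C$ through the cusps $C_i$. At
  $\gamma_i$, the $i$-th entry of \eqref{eq:gauss} vanishes to order 4 and
  the other two to order 1, so the cuspidal tangent is a triple zero. Its
  coordinates are given by \eqref{eq:pencil} with $x=\gamma_i$. The other
  two zeros come, again via \eqref{eq:pencil}, from the tangent lines
  joining $e_i$ to the following points, each of which is linked to $e_i$
  and has $w\ne-a_i,-3a_i$.
  \begin{center}
  \begin{tabular}{|c|c|l|}
    \hline
    $i$ & $\gamma_i$ & points linked to $e_i$\\
    \hline
    $1$ & $(0:38:-4)$ & $x^b$, and $(-19,33,-13)$ with $w=-23$\\
    $2$ & $(1:0:43)$  & $x^b$, and $(30,-20,-9)$ with $w=27$\\
    $3$ & $(17:22:0)$ & $(52w+10,\,53w-19,\,53w+10)$ with $w^2+16w+1=0$\\
    \hline
  \end{tabular}
  \end{center}
  After normalizing the coefficient of $\zeta^5$ to be 1, this gives
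  \begin{align}
  \bar Q(0,\eta,\zeta)&=-13(\eta-10\zeta)^3(\eta+25\zeta)(\eta+13\zeta),\notag\\
  \bar Q(\xi,0,\zeta)&=(\zeta-9\xi)^3(\zeta+3\xi)(\zeta-6\xi),\label{eq:sides}\\
  \bar Q(\xi,\eta,0)&=8(\xi-38\eta)^3(\xi^2+44\xi\eta+20\eta^2).\notag
  \end{align}
  These restrictions determine the fifteen terms of $\bar Q$ not divisible
  by $\xi\eta\zeta$. The six points in the first table then determine the
  remaining terms to be
  \begin{equation}
  \xi\eta\zeta\,(3\xi^2-34\xi\eta-10\eta^2-9\xi\zeta-16\eta\zeta-14\zeta^2),
  \end{equation}
  and collecting terms gives \eqref{eq:Qbar}.
\end{proof}

Put $q(t,t')=\bar Q(tt',(1+t)(1+t'),1)$, viewed as a form of bidegree
$(5,5)$, so that $q(t,\infty)=\bar Q(t,1+t,0)$. Substituting in
\eqref{eq:Qbar} and \eqref{eq:sides}, we obtain the restrictions of
$\bar Q$ to the four lines and the conic:
\begin{align}
q(t,0)&\sim(t-9)^3(t+26)(t+14),\label{eq:r1}\\
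q(t,-1)&\sim(t-35)^3(t+26)(t-13),\label{eq:r2}\\
q(t,\infty)&\sim(t-31)^3(t^2-6t-24),\label{eq:r3}\\
q(t,-26)&\sim t(t+1)(t+34)^2(t+12),\label{eq:r4}\\
q(t,t)&\sim(t+22)^3H(t),\label{eq:r5}
\end{align}
where
\begin{equation}
H(t)=t^7-27t^6+5t^5-21t^4+29t^3-33t^2-23t-10.
\end{equation}
All five restrictions have full degree, so none vanishes at $t=\infty$.

\begin{lem}\label{lem:simple}
  Over $\F_{79}$, the polynomial $t^2-6t-24$ is squarefree and nonzero at
  $0,-1,-26,31$, and $H$ is squarefree and nonzero at $0,-1,-26,-22$.
\end{lem}

\begin{proof}
  The quadratic has discriminant $53$, and its values at the given points
  are $-24,-17,18,40$. The values of $H$ are $-10,-24,-8,21$. The Euclidean
  algorithm for $H$ and $H'$ gives the successive monic remainders
  \begin{gather}
  t^5-2t^4+30t^3+6t^2-15t+23,\qquad t^4+27t^3+15t^2+11t-9,\notag\\
  t^3+34t^2-30t-10,\qquad t(t-23),
  \end{gather}
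  and the cubic vanishes at neither $0$ nor $23$.
\end{proof}

\begin{rem}
  The triple root in \eqref{eq:r5} and the double root in \eqref{eq:r4} are
  forced by the geometry, as we are about to see. Neither was used in
  computing $\bar Q$, so they give an independent check on the arithmetic.
\end{rem}

\subsection{Admissibility}

\begin{proof}[Proof of Theorem \ref{thm:admissible}]
  We return to characteristic 0. By Lemmas \ref{lem:dual} and
  \ref{lem:nondeg}, $Q$ is a quintic with five cusps and no other
  singularities.

  The roots of a binary form with nonzero reduction specialize, with their
  multiplicities, to the roots of the reduction. By
  \eqref{eq:r1}--\eqref{eq:r5} and Lemma \ref{lem:simple}, the restriction
  of $\bar Q$ to each of $\Delta$, $L_{c_i}$ and $L_b$ has exactly one
  multiple root, of multiplicity $3$, $3$ and $2$ respectively. Suppose we
  exhibit a smooth branch of $Q$ meeting one of these curves with at least
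  that multiplicity. Then the multiplicity is exact, no other branch of $Q$
  passes through the point, and all remaining intersections are
  transversal.

  For (a), the line $\Lambda$ meets $\Gamma$ with multiplicity 3 at the
  smooth point $x^p$, and $T$ is a local isomorphism there. So $C$ is smooth
  at $K(p)$ and meets $K$ there with multiplicity 3. By duality, $Q$ has a
  smooth branch meeting $\Delta$ with multiplicity at least 3 at
  $\pi(p,p)$. The points $\pi(s,s)$ with $s\in B$ are not on $Q$, by
  \eqref{eq:r5} and Lemma \ref{lem:simple}.

  For (b), the point $K(c_i)$ is a cusp of $C$. The dual branch is thus
  smooth and meets $L_{c_i}$ with multiplicity 3.

  For (c), the point $K(b)=T(x^b)$ is a smooth point of $C$. If its tangent
  line meets $C$ there with multiplicity $\beta\ge2$, then the dual branch
  has multiplicity $\beta-1$ and meets $L_b$ with multiplicity $\beta$. By
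  \eqref{eq:r4} we must have $\beta=2$, so the branch is smooth.

  For (d), let $i\in\{1,2\}$. Since $e_i$ and $x^b$ are linked, the line
  joining them meets $\Gamma$ doubly at the point \eqref{eq:contact}. This
  point reduces to $(47:1:20)$ for $i=1$ and to $(35:-2:25)$ for $i=2$. It
  is therefore affine, hence smooth on $\Gamma$, and lies off the coordinate
  triangle. Applying $T$, we see that the line joining $K(c_i)$ to $K(b)$ is
  tangent to $C$, so $\pi(c_i,b)\in Q$. The intersections with $L_{c_i}$ and
  $L_b$ at this point are transversal, because $-26$ is a simple root of
  \eqref{eq:r1} and \eqref{eq:r2}, while $0$ and $-1$ are simple roots of
  \eqref{eq:r4}. Finally, \eqref{eq:r1} does not vanish at $-1$, and
  \eqref{eq:r3} does not vanish at $0$, $-1$ or $-26$, so $Q$ misses the
  other four intersection points of the lines.
\end{proof}

\end{document}
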